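\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{que}[thm]{Question}
\newtheorem{obs}[thm]{Observation}

\begin{document}
\title{Solvability of Mazes by Blind Robots: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A blind robot in a subgraph of $\Z^2$ follows a fixed sequence of compass
instructions, and stays where it is whenever the required edge is missing.
Leader and Spink asked whether one sequence can make it visit every accessible
vertex of every such maze. David and Tiba proved that one sequence does this for
all mazes in which arbitrary horizontal edges are missing and finitely many
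vertical edges, lying in consecutive columns, are missing.

We give a short, self-contained proof of their theorem. The main new step is a
single route to the destination which replaces most of their case analysis.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many questions in automata theory ask for an input that controls a machine whose
state is unknown. The best known concern synchronising words, the subject of
\v{C}ern\'y's conjecture \cite{Cerny} and of Trahtman's road colouring theorem
\cite{Trahtman}. When the machine itself is also unknown, one is led to the
universal traversal sequences of Aleliunas, Karp, Lipton, Lov\'asz and Rackoff
\cite{AKLLR}; for finite grid mazes, see \cite{FNS,TLL}. David and Tiba
\cite{DT} studied infinite mazes, starting from a puzzle which they attribute to
Leader.

\begin{prob}\label{puzzle}
Walls are placed around a chessboard and between some pairs of adjacent squares.
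A robot on the board is repeatedly told to step north, south, east or west. It
ignores any instruction that would take it through a wall, and it reports
nothing. Is there a list of instructions that makes it visit every square it can
reach, wherever the walls are and wherever it starts?
\end{prob}

There is, because the finitely many possibilities can be dealt with in turn.
This reasoning does not apply to the uncountably many mazes in the next
question.

\begin{que}[Leader and Spink]\label{LS}
Is there an infinite list of instructions with the same property when the board
is $\Z^2$?
\end{que}

Random instructions are not an obvious remedy: Aru, Groenland, Johnston,
Narayanan, Roberts and Scott \cite{Aru} showed that a uniformly random sequence
almost surely fails to be recurrent in some subgraph of $\Z^2$. Our purpose is
to give a simpler proof of the following partial answer, the main theorem of
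\cite{DT}.

\begin{thm}[David and Tiba]\label{main}
One infinite sequence of instructions makes the robot visit every accessible
vertex, from every starting point, in every graph obtained from $\Z^2$ by
deleting any set of horizontal edges and a finite set of vertical edges whose
columns are consecutive.
\end{thm}

We know of no earlier proof other than that in \cite{DT}, and we owe much to it.
We keep its overall scheme: cover the mazes by countably many classes, drive the
robot east, bring it back west on a known row, and then finish. We also take
from it the nested sweeps of Lemma~\ref{sweep} (compare \cite[Lemma~4.1]{DT}),
the words $L_E$ and $L_W$, the use of vertical oscillations to change the
robot's row, and the configurations that we call dead ends, which are close to
its ``west pipes''. Everything we use is proved here.

The simplification is mainly in the finish, which takes eighteen cases in
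\cite{DT}. We show that one word can steer a robot that has reached the damaged
columns to its destination, while a robot that has not yet arrived makes all but
two of its horizontal moves along a single row (Lemma~\ref{route}). Making those
two moves harmless takes three short cases, once two degenerate situations have
been removed. We also need neither the classification of mazes in
\cite[Section~5]{DT} nor the compactness argument in \cite[Section~7]{DT}.

Section~\ref{prelims} fixes notation, and Section~\ref{results} states the
result that we actually prove. Section~\ref{cover} deduces Theorem~\ref{main}
from it and sets up some conventions. Section~\ref{toy} introduces sweeps and
treats mazes with no missing vertical edges. Section~\ref{general} treats the
general case, and Section~\ref{open} discusses what remains open.

\section{Preliminaries}\label{prelims}

A \emph{maze} is a triple $(M,o,d)$, where $M$ is a spanning subgraph of $\Z^2$
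and the \emph{origin} $o$ and the \emph{destination} $d$ lie in the same
component of $M$. The vertices of this component are \emph{accessible}, as is
any set that contains one of them. The robot starts at $o$.

A \emph{word} is a finite sequence of the instructions $N,S,E,W$. We write
concatenation as multiplication, $|A|$ for the length of $A$, and $N^{-k}$ for
$S^k$. For $y\in\Z$ put
\[
E_y=N^yEN^{-y},\qquad W_y=N^yWN^{-y}.
\]

The vertex $(x,y)$ lies in \emph{column} $x$ and \emph{row} $y$. The gap between
columns $x$ and $x+1$ is \emph{cut} $x$, and the rows on which it can be crossed
form the set
\[
H_x=\{y : (x,y)\text{ and }(x+1,y)\text{ are adjacent in }M\}.
\]
The components of the subgraph induced by a column are its \emph{segments}. An
\emph{end} is a vertex at which a vertical edge is missing. A column is
\emph{full} if it is a single segment, and \emph{broken} otherwise.

Let $\F$ be the set of mazes in which finitely many vertical edges are missing
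and the broken columns, if any, are consecutive. In such a maze each broken
column has a \emph{top segment}, which is bounded below but not above.

\begin{obs}\label{finite}
For every finite set of accessible vertices of a maze, there is a word that
takes the robot through $d$ from each of them.
\end{obs}

\begin{proof}
Suppose that $A$ works for all the vertices except possibly $v$. Append to $A$
the directions of a path to $d$ from the vertex to which $A$ takes $v$. The
result follows by induction.
\end{proof}

\section{Our Results}\label{results}

A \emph{routine} is a computable function $\varphi$ from the non-negative
integers to words. It \emph{solves} a maze if, for every word $X$, a robot that
has followed $X$ visits $d$ while following $\varphi(|X|)$. Computability
matters only because it leaves countably many routines.

\begin{thm}\label{routine}
Every maze in $\F$ is solved by some routine.
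\end{thm}

The routine may depend on the maze. We may therefore fix one maze and inspect
all of it, as long as we retain only a finite amount of information.

\section{The Cover}\label{cover}

By Theorem~\ref{routine}, the sets of mazes solved by the individual routines
form a countable cover of $\F$.

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{routine}]
List the routines as $\varphi_1,\varphi_2,\dots$. Let $X_0$ be the empty word
and put $X_k=X_{k-1}\,\varphi_k(|X_{k-1}|)$. These words are initial parts of
one infinite sequence. Given a graph as in Theorem~\ref{main}, a starting point
$o$ and an accessible vertex $d$, some $\varphi_k$ solves the resulting maze,
and the robot visits $d$ during $X_k$.
\end{proof}

From now on we fix a maze in $\F$. We may translate or reflect it, since the
reflection of a routine is a routine. We may also restore all vertical edges in
inaccessible columns. This does not affect the robot, and the broken columns
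remain consecutive because the accessible columns are consecutive. So let the
broken columns be $1,\dots,m$, all of them accessible. The \emph{west strip}
consists of the columns $x\le0$ and the \emph{east strip} of the columns
$x\ge m+1$. If $m=0$, we instead let the east strip be the whole lattice.

We shall choose finitely many integers and words, called \emph{constants}, which
depend on the maze but not on $X$. The last to be chosen is a positive integer
$p$ that exceeds the absolute values of the other integers and the lengths of
the words. We take $p$ so large that the square $[-p,p]^2$ contains all ends, a
path from $o$ to $d$, and a path from $o$ to each of the finitely many
accessible columns that we name.

The routine is given in finitely many \emph{stages}. In each stage, $\lambda$
denotes $p$ plus the number of instructions given before that stage, including
those of $X$. The robot's path so far lies in $[-\lambda,\lambda]^2$, so the
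following holds.
\begin{itemize}
\item[$(*)$] At the start of a stage, the robot is joined to $d$ and to each
named accessible column by a walk inside $[-\lambda,\lambda]^2$.
\end{itemize}
Every stage will be given by an explicit formula in $|X|$ and the constants, so
the outcome is indeed a routine. We say that \emph{we can bring} the robot to a
set if there are stages after which it either lies in that set or has visited
$d$. A visit to $d$ completes our task, so we always assume that the former
holds.

\section{The Toy Model}\label{toy}

Let $K$ be a word, and let $y_1,\dots,y_s$ be the integers in
$[-2\lambda,2\lambda]$, in an order which is arbitrary unless we specify it. Let
$U_0$ be the empty word and put
\[
U_k=(U_{k-1}\,E_{y_k}K)^{2\lambda+1}\qquad(1\le k\le s).
\]
We call $U_s$ the \emph{eastward sweep with $K$}. It is a concatenation of
\emph{blocks} $E_yK$. Westward sweeps are defined with $W_y$ in place of $E_y$,
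and the next lemma holds for them with east and west interchanged. A sweep is
\emph{plain} if $K$ is empty.

\begin{lemma}\label{sweep}
Let the robot start a stage at $(x,\ell)$. Let $t\ge x$ be a constant such that
columns $x,\dots,t$ are full and column $t+1$ is accessible. Suppose that $K$ is
\emph{safe}, meaning that for $x\le x'\le t$ it takes $(x',\ell)$ to some
$(x'',\ell)$ with $x'\le x''\le t$.

Then in the eastward sweep with $K$ the robot begins some block $E_yK$ at
$(t,\ell)$ and crosses cut $t$ during $E_y$. On the first such occasion, $y$ is
the first of $y_1,\dots,y_s$ for which $\ell+y\in H_t$.
\end{lemma}

\begin{proof}
Until that occasion, each factor $E_y$ or $K$ of a block leaves the robot on row
$\ell$, in a column at most $t$, and no further west than before. By $(*)$ it
advances at most $2\lambda$ columns in this period.

Suppose that it completes a copy of $U_k$ in this period. One of the
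$2\lambda+1$ repetitions of $U_{k-1}E_{y_k}K$ fails to advance it. Every factor
of that repetition then leaves it where it is, and so do the remaining
repetitions. Hence $U_k$ ends at a vertex $(x',\ell)$ such that none of
$\ell+y_1,\dots,\ell+y_k$ lies in $H_{x'}$.

For $k=s$ this is impossible, since $|\ell|\le\lambda$ and $H_{x'}$ meets
$[-\lambda,\lambda]$ by $(*)$. So the crossing occurs, say in a block
$E_{y_k}K$. This block follows a copy of $U_{k-1}$ that ends at $(t,\ell)$, so
none of $\ell+y_1,\dots,\ell+y_{k-1}$ lies in $H_t$.
\end{proof}

\begin{prop}\label{full}
If the robot and $d$ both lie in the east strip, then we can make the robot
visit $d$.
\end{prop}

\begin{proof}
Let $d$ lie in column $a$. A plain eastward sweep contains no $W$, so by
Lemma~\ref{sweep} it leaves the robot in a column at least $a$. In the next
stage put $K=N^{2\lambda}S^{4\lambda}N^{2\lambda}$, and give $K$ followed by the
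westward sweep with $K$. In a full column $K$ returns the robot to where it
began, so $K$ is safe. Either at once or by Lemma~\ref{sweep}, the robot begins
a copy of $K$ in column $a$ on a row in $[-\lambda,\lambda]$. It then visits
$d$.
\end{proof}

This proves Theorem~\ref{routine} when $m=0$.

\section{The General Model}\label{general}

We now prove Theorem~\ref{routine} for $m\ge1$. Part~0 constructs a test that
succeeds whenever the robot's segment is bounded in a given direction. Part~I
brings the robot to the east strip, Part~II brings it to a known row of the west
strip, and Part~III takes it to $d$.

\subsection*{Part 0}

By Observation~\ref{finite}, some word $L$ takes the robot through $d$ from
every accessible end. By appending vertical instructions we may assume that $L$
is \emph{balanced}, that is, contains equally many $N$s and $S$s. With $l=|L|$,
define the constant words
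\[
L_E=L\,(E_{-l}E_{-l+1}\cdots E_l)^l,\qquad
L_W=L\,(W_{-l}W_{-l+1}\cdots W_l)^l.
\]
A robot that follows $L_E$ without meeting an end finishes on its original row
and no further west than it began. Indeed, if $L$ leaves it further west, then
it has crossed each of the at most $l$ intervening cuts within $l$ rows of its
original row. So each repetition of the bracket regains a column until the loss
is made up.

The \emph{upward probe with $L_E$} is $N^{6\lambda}L_ES^{6\lambda}$, and the
\emph{downward probe with $L_E$} is $S^{6\lambda}L_EN^{6\lambda}$. Probes with
$L_W$ are defined likewise. The next lemma holds for all four, with the obvious
changes of direction.

\begin{lemma}\label{probe}
Let the robot begin the upward probe with $L_E$ on a row $\ell$ with
$|\ell|\le3\lambda$. If its segment is bounded above, then it visits $d$.
Otherwise it performs $L_E$ entirely above row $p$, and it finishes in a segment
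unbounded above, no further west than it began, and on row $\ell$ if its final
column is full.
\end{lemma}

\begin{proof}
In the first case $N^{6\lambda}$ takes the robot to an end, from which $L$ takes
it through $d$. In the second it begins $L_E$ on a row at least $3\lambda$. As
$|L_E|\le p\le\lambda$, it stays above row $p$ during $L_E$ and meets no end.
The rest follows from the property of $L_E$ just proved.
\end{proof}

\subsection*{Part I}

\begin{prop}\label{east}
We can bring the robot to the east strip.
\end{prop}

\begin{proof}
A plain eastward sweep leaves the robot in a column at least $1$. After an
upward probe with $L_E$ it is still in such a column, and its segment is
unbounded above. Now give a downward probe with $L_E$. Unless the robot visits
$d$, that segment is also unbounded below. So the robot begins this probe in the
east strip, and therefore finishes there.
\end{proof}

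\subsection*{Part II}

\begin{prop}\label{west}
We can bring the robot to any prescribed row of the west strip. If one of
$H_0,\dots,H_{m-1}$ is bounded above, then we can make it visit $d$.
\end{prop}

\begin{proof}
First bring the robot to the east strip.

\smallskip\noindent
\textbf{Case (1).} \emph{No edge joins the top segment of column $m$ to column
$m+1$.} Sweep west with $K=N^{6\lambda}L_WS^{6\lambda}$. No edge leaves the east
strip above row $p$, so $K$ is safe by Lemma~\ref{probe}. By Lemma~\ref{sweep}
the robot enters column $m$, necessarily in a segment bounded above, and begins
$K$ there on a row in $[-3\lambda,3\lambda]$. So it visits $d$.

\smallskip\noindent
\textbf{Case (2).} \emph{There is such an edge, on a row $r$.} Let $f_x$ be the
lowest row of the top segment of column $x$. Sweep west with the safe word
$K=S^{6\lambda}N^{6\lambda}$, taking $y_1,\dots,y_s$ in decreasing order. By
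Lemma~\ref{sweep} the robot enters column $m$ on a row at least $r$, and hence
in the top segment. Then $K$ takes it to row $f_m+6\lambda$.

Every later $W_y$ is performed on rows at least $3\lambda>p$, and so preserves
the robot's row. In a broken column $x$, the word $K$ raises the robot to row
$f_x+6\lambda$ if it is lower, and otherwise returns it to where it was. Thus
the sweep ends either in a top segment, or in the west strip on the known row
$6\lambda+\max_x f_x$. If one of $H_0,\dots,H_{m-1}$ is bounded above, we take
$p$ larger than the bound, and then the second outcome is impossible.

Now give a downward probe with $L_W$. A robot in a top segment visits $d$. A
robot in the west strip finishes in the west strip on the same known row, and we
move it vertically to the prescribed one.
\end{proof}

\subsection*{Part III}

Parts~I and~II apply to every maze under consideration, so we may reflect the
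maze before we begin. If $d$ lies in a full column, reflect so that it lies in
the east strip and apply Propositions~\ref{east} and~\ref{full}. If no infinite
segment is accessible, then the robot cannot reach the east strip, so
Proposition~\ref{east} makes it visit $d$.

In the remaining case, let $P$ be a shortest path to $d$ from the union of the
infinite segments. It starts in an infinite segment $Q$, and its other vertices
lie in finite segments. Reflect so that $Q$ is unbounded above and the first
edge of $P$, if there is one, points east. If $Q$ lies in column $q$, then
either $d\in Q$ and $1\le q\le m$, or $d\notin Q$ and $0\le q<m$.

By Proposition~\ref{west} we may assume that $H_0,\dots,H_{m-1}$ are unbounded
above. In particular column $0$ is accessible, since it is joined to $Q$ through
the top segments.

We do not know when a sweep from the west will deliver the robot to the broken
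columns. So we need a word that takes a robot which has just arrived through
$d$, and is safe for one which has not. To describe its effect on the latter,
define the \emph{level} of an instruction in a word to be the number of $N$s
before it minus the number of $S$s before it. The \emph{shadow} of a balanced
word is obtained by deleting its vertical instructions and replacing each $E$ or
$W$ of level $y$ by $E_y$ or $W_y$. If the shadow keeps the robot in full
columns, then so does the word, and they take it to the same vertex.

\begin{lemma}\label{route}
Let $v$ be a vertex of the top segment of column $1$, and let $y\in\Z$. There is
a balanced word $R$ that takes the robot from $v$ through $d$ and has shadow
\[
\alpha\,W_y\,E_j\,\beta,
\]
where $j\in\Z$ and $\alpha,\beta$ are words in $E$ and $W$ only.
\end{lemma}

\begin{proof}
Suppose that the robot is on row $z$ of a segment with lowest row $f$. Let $h$
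be a row of this segment and let $\delta\in\Z$. The word
\[
N^k\,S^{k+h-f-\delta}\,N^{h-f}
\]
changes the level by $\delta$, and it takes the robot to row $h$ provided that
the $S$s take it to row $f$. If the segment is finite, this holds for large $k$.
If it is a top segment and $h\ge z+\delta$, it holds for $k=0$.

Consequently, as we write $R$ from left to right, we may prescribe the level of
any horizontal step out of a finite segment. By using a sufficiently high edge,
we may also step from a top segment across an adjacent cut among $0,\dots,m-1$
at a prescribed level, arriving in a top segment or in column $0$.

If $d\notin Q$, go east through the top segments to column $q+1$ at level $0$,
and step west into $Q$ at level $y$. Walk along $Q$ to the start of $P$ and take
its first edge, at whatever level $j$ this turns out to be. Take the remaining
horizontal edges of $P$ at level $0$, walk to $d$, and balance the word with
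vertical instructions.

If $d\in Q$, go east to $Q$ at level $0$, walk to $d$, balance the word, and
append $W_yE_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{routine}]
By Proposition~\ref{west}, we may start with the robot in the west strip on a
row of our choice. We first remove two degenerate situations.

If $H_x$ is empty for some $x<0$, then the robot is east of that cut. So it is
at one of a fixed finite set of vertices, and Observation~\ref{finite} applies.
If $H_x=\Z$ for all $x\le0$, start on the row of $d$ and give $E^{2\lambda}$.
The robot either visits $d$ or stops at the westernmost vertex of that row with
no edge to the east. Observation~\ref{finite} applies again.

So assume that the sets $H_x$ with $x\le0$ are all non-empty, and are not all
$\Z$. Call $(x,y)$ a \emph{dead end} if $x\le0$ and
$y\in H_{x-1}\setminus H_x$. We choose $t\le0$ and a row $i\notin H_t$ as
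follows.
\begin{itemize}
\item If there is a dead end, choose a row $i$ containing one, and let $(t,i)$
be the easternmost dead end on that row.
\item Otherwise $H_{x-1}\subseteq H_x$ for all $x\le0$. Let $t\le0$ be largest
with $H_t\ne\Z$, and choose $i\notin H_t$. Then $i\notin H_x$ for all $x\le t$.
\end{itemize}
Translate the maze so that $i=0$. Choose $r_x\in H_x$ for $t\le x\le0$, with
$(1,r_0)$ in the top segment of column $1$. Let $v$ be the vertex of that
segment to which $E_{r_0}$ takes $(0,0)$.

Start on row $0$, and use a plain westward sweep to move the robot to a column
at most $t$. Then sweep east, with $y_1=r_t$ and with a safe word $K$ given
below. By Lemma~\ref{sweep}, \emph{at some time the robot follows $E_{r_t}K$
from $(t,0)$}.

\smallskip\noindent
\textbf{Case (1).} \emph{There is a dead end.} Take $R$ from Lemma~\ref{route}
with $y=0$, and put
\[
K=(EW\,E_{r_{t+1}})(EW\,E_{r_{t+2}})\cdots(EW\,E_{r_0})\,R\,E^u,
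\]
where $u$ is the number of $W$s preceding $E^u$, and there are no brackets if
$t=0$. For $t<x\le0$ the vertex $(x,0)$ is not a dead end, so $EW$ leaves a
robot there in place. Hence a robot following $E_{r_t}K$ from $(t,0)$ begins $R$
at $v$, and visits $d$.

To see that $K$ is safe, let a robot follow its shadow from $(x,0)$ with
$x\le t$. In $K$, every $W$ has level $0$, and every $E$ of non-zero level has a
$W$ as the preceding horizontal instruction. An $E$ of level $0$ cannot cross
cut $t$. Nor can any other $E$: since $0\in H_{t-1}$, the preceding $W$ leaves
the robot in a column at most $t-1$. So the robot stays in columns at most $t$.
It moves west at most $u$ times, always along an edge of row $0$, so the final
$E^u$ recovers any ground it has lost.

\smallskip\noindent
\textbf{Case (2).} \emph{There is no dead end, and $t=0$.} Choose
$y\in H_{-1}$, take $R$ and $j$ from Lemma~\ref{route}, and put
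\[
K=R\,W_j\,E_y.
\]
A robot following $E_{r_0}K$ from $(0,0)$ begins $R$ at $v$, and visits $d$.

To see that $K$ is safe, let a robot follow its shadow
$\alpha W_yE_j\beta W_jE_y$ from $(x,0)$ with $x\le0$. Row $0$ has no edge
meeting the west strip, so $\alpha$ and $\beta$ do nothing there. The factor
$W_y$ leaves the robot in a column $x'\le-1$. If $E_j$ moves it, then $W_j$
moves it back. If not, then $j\notin H_{x'}\supseteq H_{x'-1}$, so $W_j$ does
not move it either. Finally, $E_y$ undoes $W_y$ if $W_y$ moved the robot, and in
any case leaves it in a column at most $x'+1\le0$.

\smallskip\noindent
\textbf{Case (3).} \emph{There is no dead end, and $t<0$.} Put $K=W$. This does
nothing on row $0$ in columns at most $t+1$. So $K$ is safe, and $E_{r_t}K$
takes $(t,0)$ to $(t+1,0)$. As $H_{t+1}=\Z$, every later block $E_yW$ takes the
robot to column $t+2$ and back, whatever its row. So the sweep ends in column
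$t+1$.

Since $H_{t+1}=\dots=H_0=\Z$, a further stage $N^{3\lambda}E^{|t|}$ takes the
robot to the top segment of column $1$. A downward probe then makes it visit
$d$.
\end{proof}

\section{Open Problems}\label{open}

Our argument does not settle Question~\ref{LS}, for which David and Tiba
conjecture a negative answer. They expect a positive answer to the following
question \cite[Section~8]{DT}.

\begin{que}
Does Theorem~\ref{main} remain true if the finitely many deleted vertical edges
may lie in arbitrary columns?
\end{que}

We used consecutiveness in Parts~I and~II, where every segment in columns
$1,\dots,m$ needs an end from which a probe can succeed. We used it again in
Lemma~\ref{route}, and this seems the more serious obstacle: in a full column
the robot's row cannot be adjusted independently of the level.

\begin{thebibliography}{9}

\bibitem{AKLLR}
R.~Aleliunas, R.~M.~Karp, R.~J.~Lipton, L.~Lov\'asz and C.~Rackoff,
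\emph{Random walks, universal traversal sequences, and the complexity of maze
problems}, 20th Annual Symposium on Foundations of Computer Science (1979),
218--223.

\bibitem{Aru}
J.~Aru, C.~Groenland, T.~Johnston, B.~Narayanan, A.~Roberts and A.~Scott,
\emph{Exceptional graphs for the random walk}, Ann. Inst. Henri Poincar\'e
Probab. Stat. \textbf{56} (2020), 2017--2027.

\bibitem{Cerny}
J.~\v{C}ern\'y, \emph{Pozn\'amka k homog\'ennym experimentom s
kone\v{c}n\'ymi automatmi}, Mat.-Fyz. \v{C}asopis \textbf{14} (1964), 208--216.

\bibitem{DT}
S.~David and M.~Tiba, \emph{Solvability of mazes by blind robots},
arXiv:1804.05439 (2018).

\bibitem{FNS}
S.~Funke, A.~Nusser and S.~Storandt, \emph{The simultaneous maze solving
problem}, Proceedings of the AAAI Conference on Artificial Intelligence (2017).

\bibitem{TLL}
K.~G.~Timperi, A.~J.~LaValle and S.~M.~LaValle, \emph{Universal plans: one
action sequence to solve them all!}, arXiv:2407.02090 (2024).

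\bibitem{Trahtman}
A.~N.~Trahtman, \emph{The road coloring problem}, Israel J. Math. \textbf{172}
(2009), 51--60.

\end{thebibliography}

\end{document}
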